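\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\Treg}{\mathbb{T}^{N}_{\rm reg}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hgt}{\operatorname{ht}}
\allowdisplaybreaks

\title{The Matrix Weight for Vector-Valued Jack Polynomials on the Torus:\\ an Explicit Formula and the Exact Parameter Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau$ be a partition of $N$ with at least two rows and two columns, and with maximum hook-length $h_\tau$. The nonsymmetric Jack polynomials with values in the corresponding $\mathcal S_N$-module are orthogonal for a Hermitian form which Dunkl represented by a matrix weight function on the $N$-torus when $|\kappa|<1/h_\tau$. He conjectured that the weight stays integrable for $-1/\tau_1<\kappa<1/\ell(\tau)$, and asked for its normalization. We prove that the form is given by a finite matrix measure if and only if $-1/\tau_1\le\kappa\le1/\ell(\tau)$, and that this measure is absolutely continuous if and only if both inequalities are strict. The normalized weight equals $\Psi^*D\Psi$, where $\Psi$ is the power series solution of a Knizhnik--Zamolodchikov system and $D$ is a diagonal matrix of products of gamma functions. We also determine when the measure is positive.

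\medskip\noindent
\emph{Key words:} nonsymmetric Jack polynomials; matrix weight; Knizhnik--Zamolodchikov equation; Szeg\H o factorization

\noindent
\emph{2020 Mathematics Subject Classification:} 33C52; 20C30; 42B05; 42C05
\end{abstract}

\tableofcontents

\section{Introduction}

The Jack polynomials in $N$ variables, with parameter $\kappa>-1/N$, are orthogonal with respect to the measure $\prod_{i<j}|x_i-x_j|^{2\kappa}\,\dd m(x)$ on the torus, where
\begin{gather*}
\TT^N:=\big\{x\in\mathbb C^N\colon |x_1|=\dots=|x_N|=1\big\},\qquad
\dd m(x):=(2\pi)^{-N}\dd\theta_1\cdots\dd\theta_N,\qquad x_j=e^{\ii\theta_j}.
\end{gather*}
See Beerends and Opdam \cite{BO} for the symmetric polynomials and Opdam \cite{O} for the nonsymmetric ones. In this scalar case the weight, its total mass $\Gamma(1+N\kappa)/\Gamma(1+\kappa)^N$ and its range of integrability are all known.

Griffeth \cite{G} introduced Jack polynomials with values in an irreducible module of a complex reflection group. Dunkl and Luque \cite{DL} developed the case of the symmetric group $\mathcal S_N$, where the module is labeled by a partition $\tau$ of $N$. Let $\ell(\tau)$ be the number of rows of $\tau$, and let $h_\tau=\tau_1+\ell(\tau)-1$. For $|\kappa|<1/h_\tau$ Dunkl \cite{D16} constructed a positive matrix measure on $\TT^N$ which makes these polynomials orthogonal. The main theorem of \cite{D17} says that, on the same interval, the measure equals $L^*HL\,\dd m$, where $L$ solves a system of Knizhnik--Zamolodchikov type and $H=H(\kappa)$ is a constant matrix. This is applied to the Calogero--Sutherland model in \cite{D17b}. In \cite{D17} the matrix $H$ is characterized up to a scalar by linear equations involving a connection matrix of the system. That paper ends with the problem of finding the scalar, and with the conjecture that $L^*HL$ is integrable for $-1/\tau_1<\kappa<1/\ell(\tau)$ while $H$ is not positive outside $|\kappa|<1/h_\tau$.

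Here we describe the measure for every real $\kappa$. An orthogonality measure, not assumed to be positive, exists if and only if
\begin{gather*}
-1/\tau_1\le\kappa\le 1/\ell(\tau).
\end{gather*}
In the interior of this interval it equals $L^*HL\,\dd m$, and at each endpoint it has a nonzero singular part. The normalized weight function is
\begin{gather}
L^*HL=\Psi^*D\Psi,\qquad
D=\operatorname{diag}\bigg(\prod_{1\le i<j\le N}\frac{\Gamma(1+\kappa d_{ij}(T))^2}{\Gamma(1+\kappa d_{ij}(T)+\kappa)\,\Gamma(1+\kappa d_{ij}(T)-\kappa)}\bigg)_T.\label{formula}
\end{gather}
The index $T$ runs over the reverse standard Young tableaux of shape $\tau$, and $d_{ij}(T):=c(i,T)-c(j,T)$ is a difference of contents. The factor $\Psi$ is a power series in $x_2/x_1,\dots,x_N/x_{N-1}$ with constant term $I$, given by the recurrence \eqref{Psirec}. Within the interval, $H$ is positive-definite exactly for $|\kappa|<1/h_\tau$, although the measure is positive at finitely many further points. This proves the conjecture, shows that its range is the best possible, and solves the normalization problem. The results are collected in Theorem \ref{main}.

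The closest work besides \cite{D16,D17} is that of Shelley-Abrahamson \cite{SA}. For any finite Coxeter group he represents the Gaussian form on a standard module of the rational Cherednik algebra by a matrix of tempered distributions on Euclidean space, holomorphic in the parameter. Section \ref{system} contains the torus counterpart of this statement. The positivity result rests on the classification of unitary modules by Etingof, Stoica and Griffeth \cite{ES}; signatures of the related Hecke algebra forms are studied in \cite{V}. The proof of \eqref{formula} uses the projection method of Szeg\H o and of Helson and Lowdenslager \cite{HL}. Ruijsenaars \cite{R} and van Diejen \cite{vD} derived the large-degree asymptotics of scalar orthogonal polynomials from a factorized weight, and we argue in the opposite direction. Series solutions such as $\Psi$ are familiar from the theory of the affine Knizhnik--Zamolodchikov equation \cite{C}. The nonexistence proof adapts Aomoto's proof of the Selberg integral \cite{A}; see \cite{GLXZ} for the scalar identities on the torus.

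The sections are arranged as follows:
\begin{itemize}\itemsep=0pt
\item Section \ref{modules}: notation, an eigenvalue bound for sums of transpositions, and the known facts about vector-valued Jack polynomials.
\item Section \ref{system}: the differential system, Dunkl's theorem, and the continuation of the measure in $\kappa$ as a distribution.
\item Section \ref{bounds}: a bound on $L$ in terms of the gaps between neighboring coordinates, which gives integrability.
\item Section \ref{factor}: the series $\Psi$ and the proof of \eqref{formula}.
\item Section \ref{necessary}: nonexistence of the measure outside the closed interval.
\item Section \ref{endpoints}: existence at the endpoints, and the explicit endpoint measure for rectangular shapes.
\item Section \ref{final}: positivity and the main theorem.
\end{itemize}

\section{Modules of the symmetric group}\label{modules}

We mostly use the notation of \cite{D17}. Fix a partition $\tau$ of $N$ and abbreviate
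\begin{gather*}
a:=\tau_1,\qquad b:=\ell(\tau),\qquad h:=h_\tau=a+b-1.
\end{gather*}
As in \cite{D17} we assume $a,b\ge2$, which excludes only the two one-dimensional modules. The module $V_\tau$, of dimension $n_\tau$, has an orthonormal basis labeled by the reverse standard Young tableaux $T$ of shape $\tau$, whose entries $1,\dots,N$ decrease along rows and columns. In this basis the matrices $\tau(w)$ are real and orthogonal (see \cite{JK}). Write $\tau_{ij}$ for the image of the transposition $(i,j)$. The content $c(i,T)$ is the column number minus the row number of the entry $i$, so $1-b\le c(i,T)\le a-1$. The Jucys--Murphy matrices
\begin{gather*}
\omega_i:=\sum_{j>i}\tau_{ij}\qquad\text{satisfy}\qquad\omega_iT=c(i,T)T.
\end{gather*}
Hence $\sum_{i<j}\tau_{ij}=S_1(\tau)I$, where $S_1(\tau)$ is the sum of the contents. If $i\notin J$ then $\sum_{j\in J}\tau_{ij}$ is conjugate to $\omega_{N-\#J}$, so its eigenvalues are contents. We use $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean norm, also on $\mathbb Z^N$.

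\begin{Lemma}\label{content}
Let $\sim$ be an equivalence relation on $\{1,\dots,N\}$ with $N-d$ classes, and let $\Omega:=\sum_{i<j,\,i\sim j}\tau_{ij}$. Then $\Omega$ has integer eigenvalues and $-bd\le2\Omega\le ad$. If $2\Omega v=adv$ for some $v\ne0$, then every class has $1$ or $a$ elements, and $\tau_{ij}v=v$ whenever $i\sim j$.
\end{Lemma}

\begin{proof}
The matrix $\Omega$ is a sum of commuting symmetric matrices, one for each class. Consider a class of size $n$. The restriction of $V_\tau$ to its symmetric group involves only partitions $\nu$ of $n$ whose diagrams lie in $\tau$. On the $\nu$-isotypic part the matrix of the class acts as $S_1(\nu)$, and
\begin{gather*}
2S_1(\nu)=\nu_1(\nu_1-1)+\sum_{r\ge2}\nu_r(\nu_r-2r+1)\le a(\nu_1-1)+a\sum_{r\ge2}\nu_r=a(n-1).
\end{gather*}
Equality holds only for $\nu=(1)$ and $\nu=(a)$. Transposing the diagrams gives $2S_1(\nu)\ge-b(n-1)$. Now add over the classes.
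\end{proof}

\subsection{Jack polynomials}

Let $(xw)_i:=x_{w(i)}$, and let $\mathcal S_N$ act on $V_\tau$-valued functions by $wf(x):=\tau(w)f(xw)$. With $\partial_i:=\partial/\partial x_i$, the Dunkl operators and the commuting Cherednik--Dunkl operators are
\begin{gather*}
\mathcal D_if(x):=\partial_if(x)+\kappa\sum_{j\ne i}\tau_{ij}\frac{f(x)-f(x(i,j))}{x_i-x_j},\qquad
\mathcal U_i:=x_i\mathcal D_i+1+\kappa\sum_{j>i}(i,j).
\end{gather*}
On the torus $x_i\partial_i=-\ii\,\partial/\partial\theta_i$, and $x_i\mathcal D_i$ is a bounded operator from $C^1(\TT^N;V_\tau)$ to $C(\TT^N;V_\tau)$. By a \emph{matrix measure} we mean an $n_\tau\times n_\tau$ matrix of finite complex Borel measures on $\TT^N$.

\begin{Definition}\label{defmeas}
Let $\kappa\in\mathbb R$. An \emph{orthogonality measure} is a matrix measure $\mu$ with $\int\dd\mu=I$ for which the form $\langle f,g\rangle:=\int f^*\,\dd\mu\,g$ satisfies
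\begin{gather}
\langle wf,wg\rangle=\langle f,g\rangle,\qquad\langle x_i\mathcal D_if,g\rangle=\langle f,x_i\mathcal D_ig\rangle\label{axioms}
\end{gather}
for all $w\in\mathcal S_N$, $1\le i\le N$ and all $V_\tau$-valued Laurent polynomials $f$, $g$.
\end{Definition}

These are the conditions of \cite[(2.1)]{D17}; the remaining one, $\langle x_if,x_ig\rangle=\langle f,g\rangle$, holds for any measure. Replacing $(\tau,\kappa)$ by $(\tau\otimes\operatorname{sgn},-\kappa)$ changes neither $\mathcal D_i$ nor Definition \ref{defmeas}, and it interchanges $a$ and $b$. We refer to this as \emph{conjugation}.

Let $\varepsilon_1,\dots,\varepsilon_N$ be the standard basis of $\mathbb Z^N$, and set
\begin{gather*}
\boldsymbol Z_N:=\Big\{\alpha\in\mathbb Z^N\colon\sum_i\alpha_i=0\Big\},\qquad Q_+:=\sum_{i<N}\mathbb N_0(\varepsilon_i-\varepsilon_{i+1}).
\end{gather*}
Let $\alpha^+$ be the nonincreasing rearrangement of $\alpha$. For $\alpha\ne\beta$ write $\alpha\lhd\beta$ if either $\beta^+-\alpha^+\in Q_+\setminus\{0\}$, or $\alpha^+=\beta^+$ and $\beta-\alpha\in Q_+$. When $\lambda$ is a partition, $\alpha\unlhd\lambda$ means that $\lambda-w\alpha\in Q_+$ for every rearrangement $w\alpha$ of $\alpha$. The permutation $r_\alpha$ is defined by $r_\alpha(i):=\#\{j\colon\alpha_j>\alpha_i\}+\#\{j\le i\colon\alpha_j=\alpha_i\}$; it is the identity for partitions.

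The \emph{contravariant form} $\langle\cdot,\cdot\rangle_c$ is the invariant Hermitian form on $V_\tau$-valued polynomials which extends the inner product of $V_\tau$ and satisfies $\langle x_if,g\rangle_c=\langle f,\mathcal D_ig\rangle_c$. It depends polynomially on $\kappa$. The following facts are in \cite[Sections~2--4]{D16}, which builds on \cite{DL,G}.

\begin{Theorem}[\cite{D16}]\label{jack}
Suppose $\kappa$ is real and $0<|\kappa|<1/h$. There is a unique orthogonality measure, and it is positive. There is a basis of the $V_\tau$-valued polynomials, the nonsymmetric Jack polynomials
\begin{gather*}
\zeta_{\alpha,T}=x^\alpha\tau(r_\alpha^{-1})T+\sum_{\beta\lhd\alpha}x^\beta v_{\alpha,\beta,T},\qquad\alpha\in\mathbb N_0^N,\quad v_{\alpha,\beta,T}\in V_\tau,
\end{gather*}
with $\mathcal U_i\zeta_{\alpha,T}=(\alpha_i+1+\kappa c(r_\alpha(i),T))\zeta_{\alpha,T}$. It is orthogonal for both forms, and for partitions $\lambda$ and all $\alpha\in\mathbb N_0^N$
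\begin{gather}
\langle\zeta_{\lambda,T},\zeta_{\lambda,T}\rangle=\prod_{i<j}\prod_{l=1}^{\lambda_i-\lambda_j}\bigg(1-\frac{\kappa^2}{(l+\kappa d_{ij}(T))^2}\bigg),\label{norm}\\
\langle\zeta_{\alpha,T},\zeta_{\alpha,T}\rangle_c=\langle\zeta_{\alpha,T},\zeta_{\alpha,T}\rangle\prod_{i=1}^N\frac{\Gamma(\alpha_i^++1+\kappa c(i,T))}{\Gamma(1+\kappa c(i,T))}.\label{twoforms}
\end{gather}
\end{Theorem}

\section{The differential system and the moments}\label{system}

Let $\Treg$ be the set of points of $\TT^N$ with distinct coordinates. Let $\mathcal C_0$ be its component $\theta_1<\dots<\theta_N<\theta_1+2\pi$, and let $x_0\in\mathcal C_0$ be the point with $\theta_j=2\pi(j-1)/N$. Set
\begin{gather*}
\Theta:=\sum_{i<j}\tau_{ij}\,\dd\log(x_i-x_j),\qquad\gamma:=S_1(\tau)/N.
\end{gather*}
By \cite[Section 3]{D17} the system
\begin{gather}
\dd L=\kappa L\big(\Theta-\gamma\,\dd\log(x_1\cdots x_N)\big),\qquad L(x_0)=I,\label{Lsys}
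\end{gather}
has a unique solution $L(x;\kappa)$ on $\mathcal C_0$. It is invertible, it is invariant under the \emph{rotations} $x\mapsto ux$, $u\in\TT$, and $L(xw_0)=\tau(w_0)^{-1}L(x)\tau(w_0)$ for the cycle $w_0=(1,2,\dots,N)$. It is entire in $\kappa$. Since the $\tau_{ij}$ are symmetric, $L(x;\kappa)^{-1}$ is the transpose of $L(x;-\kappa)$. For a matrix function $F$ which is holomorphic in $\kappa$ we put $F^*(x;\kappa):=F(x;\overline\kappa)^*$, which is again holomorphic.

\begin{Theorem}[{\cite[Sections 8 and 9]{D17}}]\label{dunkl}
For $-1/h<\kappa<1/h$ the orthogonality measure is $K\,\dd m$, where
\begin{gather}
K=L^*HL\quad\text{on }\mathcal C_0,\qquad K(xw)=\tau(w)^{-1}K(x)\tau(w)\quad\text{for }x\in\Treg,\ w\in\mathcal S_N,\label{Kdef}
\end{gather}
and $H$ is a constant positive-definite matrix.
\end{Theorem}

We continue this measure in $\kappa$ by means of its moments.

\begin{Lemma}\label{basic}
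Every orthogonality measure is invariant under rotations and satisfies
\begin{gather}
\int\dd\mu\;x_i\mathcal D_if=0,\qquad f\in C^1\big(\TT^N;V_\tau\big),\quad1\le i\le N.\label{stokes}
\end{gather}
\end{Lemma}

\begin{proof}
The operator $\sum_ix_i\partial_i=\sum_ix_i\mathcal D_i-\kappa S_1(\tau)+\kappa\sum_{i<j}(i,j)$ is symmetric for the form. Thus $\int x^\alpha\dd\mu=0$ unless $\alpha\in\boldsymbol Z_N$, which is rotation invariance. For a constant $v$ and a Laurent polynomial $f$ we have $\langle v,x_i\mathcal D_if\rangle=\langle x_i\mathcal D_iv,f\rangle=0$. Laurent polynomials are dense in $C^1$.
\end{proof}

Let $0\ne\alpha\in\boldsymbol Z_N$, let $i$ be the first index at which $\alpha_i$ is maximal, and let $J:=\{j\colon\alpha_j<\alpha_i\}$. With $f=x^\alpha v$, equation \eqref{stokes} says that the moments $A_\alpha=\int x^\alpha\dd\mu$ satisfy
\begin{gather}
A_\alpha\Big(\alpha_i+\kappa\sum_{j\in J}\tau_{ij}\Big)=-\kappa\sum_{j\in J}\sum_{k=1}^{\alpha_i-\alpha_j-1}A_{\alpha-k(\varepsilon_i-\varepsilon_j)}\tau_{ij}.\label{rec}
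\end{gather}
This is a form of the recurrence in \cite[Section 5]{D16}. The indices on the right are shorter than $\alpha$, because
\begin{gather}
|\alpha-k(\varepsilon_i-\varepsilon_j)|^2=|\alpha|^2-2k(\alpha_i-\alpha_j-k).\label{shorter}
\end{gather}
The factor on the left is invertible when $\kappa$ is not in the discrete set
\begin{gather*}
\mathcal R:=\{-n/c\colon n,c\in\mathbb Z,\ n\ge1,\ c\ne0,\ 1-b\le c\le a-1\},
\end{gather*}
which is disjoint from $[-1/a,1/b]$. From now on $A_\alpha(\kappa)$ denotes the solution of \eqref{rec} with $A_0=I$ and $A_\alpha=0$ for $\alpha\notin\boldsymbol Z_N$. Its entries are rational functions of $\kappa$ with poles only in $\mathcal R$.

\begin{Proposition}\label{equiv}
For $\kappa\in\mathbb R\setminus\mathcal R$ and a matrix measure $\mu$ the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\mu$ is an orthogonality measure;
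\item[$(2)$] $\mu$ is rotation invariant, $\int\dd\mu=I$, and \eqref{stokes} holds for Laurent polynomials;
\item[$(3)$] $\int x^\alpha\dd\mu=A_\alpha(\kappa)$ for all $\alpha\in\mathbb Z^N$.
\end{enumerate}
There is at most one such measure, and it is Hermitian.
\end{Proposition}

\begin{proof}
We have shown $(1)\Rightarrow(2)\Rightarrow(3)$. Assume (3). For fixed $f$, $g$ each equation in \eqref{axioms} becomes an identity between rational functions of $\kappa$, and so does $A_{-\alpha}=A_\alpha^*$. These identities hold for $0<|\kappa|<1/h$ by Theorem \ref{jack}, hence on $\mathbb R\setminus\mathcal R$.
\end{proof}

\begin{Lemma}\label{growth}
For each compact $Z\subset\mathbb C\setminus\mathcal R$ there is $M$ such that $\|A_\alpha(\kappa)\|\le(1+|\alpha|^2)^M$ for all $\alpha\in\mathbb Z^N$ and $\kappa\in Z$.
\end{Lemma}

\begin{proof}
The numbers $|n+\kappa c|/n$, for $n\ge1$, $\kappa\in Z$ and contents $c$, have a positive lower bound. Also $\alpha_i\ge|\alpha|/(2N)$ in \eqref{rec}. Hence
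\begin{gather*}
\|A_\alpha\|\le\frac C{|\alpha|}\sum_{j\in J}\sum_{k=1}^{\alpha_i-\alpha_j-1}\|A_{\alpha-k(\varepsilon_i-\varepsilon_j)}\|,
\end{gather*}
with $C$ depending only on $Z$ and $\tau$. Suppose the bound holds for indices shorter than $\alpha$. Use \eqref{shorter} and the inequalities $k(n-k)\ge\min(k,n-k)^2$ and $1+|\alpha|^2\le2|\alpha|^2$ to get
\begin{gather*}
\frac{\|A_\alpha\|}{(1+|\alpha|^2)^M}\le\frac{2CN}{|\alpha|}\sum_{k\ge1}e^{-Mk^2/|\alpha|^2}\le CN\sqrt{\pi/M}.
\end{gather*}
The induction therefore works when $M\ge\pi C^2N^2$.
\end{proof}

For $\varphi=\sum_\alpha\widehat\varphi_\alpha x^\alpha\in C^\infty(\TT^N)$ set $\mu_\kappa(\varphi):=\sum_\alpha\widehat\varphi_\alpha A_\alpha(\kappa)$. By the lemma $\mu_\kappa$ is a matrix of distributions which depends holomorphically on $\kappa\in\mathbb C\setminus\mathcal R$. For real $\kappa\notin\mathcal R$ an orthogonality measure exists exactly when $\mu_\kappa$ is a measure.

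\begin{Proposition}\label{continue}
The matrix $H(\kappa)$ of Theorem {\rm\ref{dunkl}} extends holomorphically to $\mathbb C\setminus\mathcal R$. For each $\kappa\in\mathbb C\setminus\mathcal R$ the restriction of $\mu_\kappa$ to $\Treg$ is a function $K(x;\kappa)$ satisfying \eqref{Kdef}.
\end{Proposition}

\begin{proof}
Consider the distribution $\nu_\kappa:=(L^*)^{-1}\mu_\kappa L^{-1}$ on $\mathcal C_0$. Fix $\varphi_0\in C_c^\infty(\mathcal C_0)$ with $\int\varphi_0\,\dd m=1$ and put $H(\kappa):=\nu_\kappa(\varphi_0)$. For each $\varphi\in C_c^\infty(\mathcal C_0)$ the function $\nu_\kappa(\varphi)-H(\kappa)\int\varphi\,\dd m$ is holomorphic on the connected set $\mathbb C\setminus\mathcal R$. It vanishes on $(-1/h,1/h)$, hence everywhere. The $\mathcal S_N$-equivariance of $\mu_\kappa$ extends in the same way.
\end{proof}

The form $\dd\log(x_1\cdots x_N)$ is imaginary on the torus, and $\Theta$ is equivariant. So for real $\kappa\notin\mathcal R$
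\begin{gather}
\dd K=\kappa(\Theta^*K+K\Theta)\qquad\text{on }\Treg.\label{Ksys}
\end{gather}

\section{Bounds}\label{bounds}

The bound $\|L\|\le C\prod_{i<j}|x_i-x_j|^{-|\kappa|}$ of \cite[Section 6]{D17} estimates each transposition separately. We improve it by opening a whole cluster of coordinates at a common rate, so that Lemma \ref{content} applies. Treating the small distances in order of size is the idea of Hepp's sectors \cite{H}.

For $x\in\mathcal C_0$ define the gaps $g_l:=\theta_{l+1}-\theta_l$ for $l<N$ and $g_N:=2\pi+\theta_1-\theta_N$. Put
\begin{gather*}
\eta=\eta(\kappa):=\max(-a\re\kappa,\ b\re\kappa)\ge0.
\end{gather*}

\begin{Theorem}\label{gap}
For $\kappa\in\mathbb C$ and $x\in\mathcal C_0$
\begin{gather*}
\|L(x;\kappa)\|^2\le C(g_1g_2\cdots g_N)^{-\eta},
\end{gather*}
where $C$ is independent of $x$ and locally bounded in $\kappa$.
\end{Theorem}

\begin{proof}
By the symmetries of $L$ we may assume $\theta_1=0$ and $g_N\ge2\pi/N$. Let $t_0:=\pi/N^2$. For $0\le t\le t_0$ let $x(t)$ be the point with angles
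\begin{gather*}
\theta_j(t):=\sum_{l<j}\max(g_l,t).
\end{gather*}
Then $x(t)=x$ for small $t$. The last gap of $x(t)$ is at least $\pi/N$, and $x(t_0)$ lies in a compact subset of $\mathcal C_0$ which does not depend on $x$. Let $S(t):=\{l<N\colon g_l<t\}$.

Fix $i<j$ and let $\phi(t):=\theta_j(t)-\theta_i(t)$, so $0<\phi\le2\pi-\pi/N$. Except at finitely many $t$,
\begin{gather*}
t\frac{\dd}{\dd t}\log(x_i(t)-x_j(t))=\frac{t\phi'}2\cot\frac\phi2+\frac{\ii t}2(\theta_i'+\theta_j')=\frac{t\phi'}\phi+O(t),
\end{gather*}
with a constant depending only on $N$. If $\{i,\dots,j-1\}\subset S(t)$ then $t\phi'/\phi=1$, and in this case we write $i\sim j$. Otherwise $0\le t\phi'/\phi\le Nt/g_l$ for some $l<N$ with $g_l\ge t$. The relation $\sim$ defines $N-\#S(t)$ classes; let $\Omega(t)$ be the matrix of Lemma \ref{content}. For a unit row vector $v$ the function $Y(t):=vL(x(t))$ satisfies
\begin{gather*}
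tY'=\kappa Y(\Omega(t)+R(t)),\qquad\|R(t)\|\le C_1\Big(t+\sum_{l\colon g_l\ge t}\frac t{g_l}\Big).
\end{gather*}
In particular $\int_0^{t_0}\|R(t)\|\,\dd t/t\le C_1(t_0+N)$. By Lemma \ref{content}
\begin{gather*}
t\frac{\dd}{\dd t}\log|Y|^2\ge-\eta\,\#S(t)-2|\kappa|\,\|R(t)\|.
\end{gather*}
Divide by $t$ and integrate over $(0,t_0)$. Since
\begin{gather*}
\int_0^{t_0}\#S(t)\frac{\dd t}t=\sum_{l<N}\max\Big(0,\log\frac{t_0}{g_l}\Big)\le\sum_{l=1}^N\log\frac{2\pi}{g_l},
\end{gather*}
we obtain $|vL(x)|^2\le e^{2|\kappa|C_1(t_0+N)}\|L(x(t_0))\|^2\prod_l(2\pi/g_l)^\eta$.
\end{proof}

\begin{Corollary}\label{integrable}
If $-1/a<\re\kappa<1/b$ then $\|L\|^2$ and $\|K\|$ are integrable and $\mu_\kappa=K\,\dd m$. If $-1/h<\kappa<1/h$ then $\|K^{-1}\|$ is integrable as well.
\end{Corollary}

\begin{proof}
The strip is the set where $\eta<1$, and there the Dirichlet integral of $(g_1\cdots g_N)^{-\eta}$ over the simplex $\sum_lg_l=2\pi$ converges. Thus $K$ has an integrable majorant, locally uniformly in $\kappa$, and $\int x^\alpha K\,\dd m$ is holomorphic in the strip. It equals $A_\alpha(\kappa)$ on $(-1/h,1/h)$, hence throughout. For the last claim use $H>0$ and $\|L(x;\kappa)^{-1}\|=\|L(x;-\kappa)\|$.
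\end{proof}

\section{Factorization of the weight function}\label{factor}

Let $y_k:=x_{k+1}/x_k$ for $1\le k<N$. The monomials in $y$ are the $x^{-\beta}$ with $\beta\in Q_+$, and the degree of $x^{-\beta}$ in $y$ is $\hgt\beta:=\sum_i(N-i)\beta_i$. Each $x_i/(x_i-x_j)$ is a power series in $y$. We look for a solution of
\begin{gather}
x_i\partial_i\Psi=\kappa\Psi\sum_{j\ne i}\frac{x_i}{x_i-x_j}\tau_{ij}-\kappa\omega_i\Psi,\qquad1\le i\le N,\label{Psisys}
\end{gather}
of the form $\Psi=\sum_{\beta\in Q_+}\Psi_\beta x^{-\beta}$ with $\Psi_0=I$. With the convention $\Psi_\beta=0$ for $\beta\notin Q_+$ the system reads
\begin{gather}
\beta_i\Psi_\beta+\kappa(\Psi_\beta\omega_i-\omega_i\Psi_\beta)=\kappa\sum_{k\ge1}\Big\{\sum_{j<i}\Psi_{\beta-k(\varepsilon_j-\varepsilon_i)}\tau_{ij}-\sum_{j>i}\Psi_{\beta-k(\varepsilon_i-\varepsilon_j)}\tau_{ij}\Big\}.\label{Psirec}
\end{gather}
The left side multiplies the $(T,T')$ entry of $\Psi_\beta$ by $\beta_i+\kappa(c(i,T')-c(i,T))$. So any index $i$ with $\beta_i\ne0$ determines $\Psi_\beta$ from coefficients of lower degree, provided $\kappa$ avoids the discrete set
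\begin{gather*}
\mathcal E:=\{n/c\colon n,c\in\mathbb Z,\ n\ne0,\ 1\le c\le h-1\}.
\end{gather*}
This set contains $\mathcal R$ and the poles of the matrix $D=D(\kappa)$ in \eqref{formula}.

\subsection{The limit of the Jack polynomials}

\begin{Proposition}\label{szego}
Suppose $\kappa$ is real and $0<|\kappa|<1/h$. For $n\ge1$ let $\lambda:=n(N,N-1,\dots,1)$, and let $F_n$ be the matrix with columns $x^{-\lambda}\zeta_{\lambda,T}$. Then $F_n$ converges in $L^1(\dd m)$ to a function $F$ with $F^*KF=D$ almost everywhere. The Fourier series of $F$ is a formal power series in $y$ with constant term $I$, and its formal inverse satisfies \eqref{Psisys}.
\end{Proposition}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of $V_\tau$-valued functions with $\langle f,f\rangle=\int f^*Kf\,\dd m<\infty$. Multiplication by a monomial is unitary on $\mathcal H$. Convergence in $\mathcal H$ implies convergence in $L^1(\dd m)$, by Corollary \ref{integrable} and the inequality $\big(\int|f|\,\dd m\big)^2\le\langle f,f\rangle\int\|K^{-1}\|\,\dd m$.

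Let $P$ be the orthogonal projection onto the closed span of the $x^{-\beta}v$ with $\beta\in Q_+\setminus\{0\}$ and $v\in V_\tau$. Let $P_n$ be the projection onto the span of those for which $\lambda-\beta\lhd\lambda$. Each $\beta\in Q_+\setminus\{0\}$ has this property for large $n$, because $\lambda-\beta$ is then a partition. Thus $P_n\to P$ strongly. By triangularity $\zeta_{\lambda,T}$ is orthogonal to all $x^\alpha v$ with $\alpha\lhd\lambda$. Hence
\begin{gather*}
x^{-\lambda}\zeta_{\lambda,T}=T-P_nT\longrightarrow T-PT=:F_T\qquad\text{in }\mathcal H.
\end{gather*}
Let $F$ have the columns $F_T$. Then $F_n\to F$ in $L^1$, and the Fourier series of $F$ has the stated form.

Suppose $\alpha\in\mathbb Z^N\setminus Q_+$. For large $n$ the vector $\lambda+\alpha$ is a partition, and $x^{\lambda+\alpha}v$ is a combination of the $\zeta_{\beta,T'}$ with $\beta\unlhd\lambda+\alpha$. The index $\beta=\lambda$ does not occur. Therefore $\langle x^\alpha v,F_T\rangle=0$. The same holds with $\alpha$ replaced by $\alpha-\beta$ for any $\beta\in Q_+$, so $\langle x^\alpha F_{T'},F_T\rangle=0$. If $\alpha\ne0$ then at least one of $\pm\alpha$ is outside $Q_+$, and Hermitian symmetry gives $\langle x^\alpha F_{T'},F_T\rangle=0$ for every $\alpha\ne0$. Thus the integrable function $F^*KF$ is constant. Its entries are the limits of $\langle\zeta_{\lambda,T'},\zeta_{\lambda,T}\rangle$. It equals $D$ by \eqref{norm} and the product formula
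\begin{gather*}
\prod_{l=1}^\infty\frac{(l+u+\kappa)(l+u-\kappa)}{(l+u)^2}=\frac{\Gamma(1+u)^2}{\Gamma(1+u+\kappa)\Gamma(1+u-\kappa)}.
\end{gather*}

Now fix $i$ and put $G_{n,j}(x):=x^{(i,j)\lambda-\lambda}F_n(x(i,j))$ for $j\ne i$. The eigenvalue equation for $\mathcal U_i$, divided by $x^\lambda$, is
\begin{gather}
x_i\partial_iF_n+\kappa\sum_{j\ne i}\frac{x_i}{x_i-x_j}\tau_{ij}(F_n-G_{n,j})+\kappa\sum_{j>i}\tau_{ij}G_{n,j}=\kappa F_n\omega_i.\label{eigen}
\end{gather}
Each $G_{n,j}$ is a polynomial in $y$, since $\alpha\unlhd\lambda$ implies $\lambda-(i,j)\alpha\in Q_+$. So \eqref{eigen} is an identity of power series in $y$. Each coefficient of it involves finitely many coefficients of $F_n$ and $G_{n,j}$, at indices independent of $n$. A fixed coefficient of $G_{n,j}$ is a Fourier coefficient of $F_n$ at an index tending to infinity. It tends to zero, by the $L^1$ convergence and the Riemann--Lebesgue lemma. In the limit
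\begin{gather*}
x_i\partial_iF+\kappa\sum_{j\ne i}\frac{x_i}{x_i-x_j}\tau_{ij}F=\kappa F\omega_i
\end{gather*}
as formal series. This is \eqref{Psisys} for $F^{-1}$.
\end{proof}

\subsection{The formula and the normalization}

For $x\in\TT^N$ and $0<r\le1$ let $x^{(r)}:=(rx_1,r^2x_2,\dots,r^Nx_N)$. This substitution replaces $y$ by $ry$.

\begin{Lemma}\label{Psi}
For $\kappa\in\mathbb C\setminus\mathcal E$ the system \eqref{Psisys} has a unique power series solution with $\Psi_0=I$, and it converges when all $|y_k|<1$. For $x\in\Treg$ the limit $\Psi(x;\kappa):=\lim_{r\to1-}\Psi(x^{(r)};\kappa)$ exists. It is continuous in $x$ and holomorphic in $\kappa$, and
\begin{gather}
\det\Psi(x;\kappa)=\prod_{i<j}(1-x_j/x_i)^{\kappa\chi},\qquad\chi:=\operatorname{tr}\tau_{12}.\label{det}
\end{gather}
\end{Lemma}

\begin{proof}
Define $\Psi_\beta$ by \eqref{Psirec}, using the first index $i$ for which $|\beta_i|$ is maximal. These are rational functions of $\kappa$ with poles only in $\mathcal E$. By Proposition \ref{szego} they satisfy \eqref{Psirec} for every $i$ when $\kappa\in(0,1/h)$, hence for all $\kappa\notin\mathcal E$.

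The chosen index satisfies $|\beta_i|\ge N^{-2}\hgt\beta$. So on a compact subset of $\mathbb C\setminus\mathcal E$ there is a constant $C$ with
\begin{gather*}
(\hgt\beta)\|\Psi_\beta\|\le C\sum_{i<j}\sum_{k\ge1}\|\Psi_{\beta-k(\varepsilon_i-\varepsilon_j)}\|.
\end{gather*}
The coefficients $e_\beta\ge0$ of $\prod_{i<j}(1-x_j/x_i)^{-C}$ satisfy
\begin{gather*}
(\hgt\beta)e_\beta=C\sum_{i<j}(j-i)\sum_{k\ge1}e_{\beta-k(\varepsilon_i-\varepsilon_j)},
\end{gather*}
as one sees by applying $\sum_ky_k\partial/\partial y_k$. By induction $\|\Psi_\beta\|\le e_\beta$. This gives convergence in the polydisk, locally uniformly in $(y,\kappa)$.

If $x\in\Treg$ then $x^{(r)}$ has distinct coordinates for $\frac12\le r\le1$. Along this path \eqref{Psisys} gives a linear ordinary differential equation without singularities, and the assertions about the limit follow. Finally, by Jacobi's formula both sides of \eqref{det} solve
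\begin{gather*}
x_i\partial_if=\kappa\chi\Big(\sum_{j\ne i}\frac{x_i}{x_i-x_j}-(N-i)\Big)f
\end{gather*}
in the polydisk, and both have constant term $1$.
\end{proof}

\begin{Theorem}\label{explicit}
For $\kappa\in\mathbb C\setminus\mathcal E$ and $x\in\Treg$
\begin{gather*}
K(x;\kappa)=\Psi^*(x;\kappa)D(\kappa)\Psi(x;\kappa).
\end{gather*}
In particular $H=\Psi^*(x_0)D\Psi(x_0)$ and
\begin{gather}
\det H(\kappa)=N^{N\kappa\chi}\det D(\kappa).\label{detH}
\end{gather}
The singularities of $\Psi^*D\Psi$ at the points of $\mathcal E\setminus\mathcal R$ are removable.
\end{Theorem}

\begin{proof}
First let $0<\kappa<1/h$. Regard the function $F$ of Proposition \ref{szego} as a function of $y\in\TT^{N-1}$. Its Poisson means are $\Psi(x^{(r)})^{-1}$. They converge to $F$ in $L^1$, and to $\Psi(x)^{-1}$ at each point of $\Treg$. Hence $F=\Psi^{-1}$ and $K=\Psi^*D\Psi$ almost everywhere. By continuity the last equation holds on all of $\Treg$. Both sides are holomorphic on $\mathbb C\setminus\mathcal E$, and $K$ is holomorphic on $\mathbb C\setminus\mathcal R$. Formula \eqref{detH} follows from \eqref{det}, because $\prod_{i<j}|x_i-x_j|^2=N^N$ at $x_0$.
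\end{proof}

A positive-definite matrix known up to a scalar is fixed by its determinant. Thus \eqref{detH} alone supplies the normalization asked for in \cite{D17}. The theorem also shows that for real $\kappa\notin\mathcal E$ the signature of $H(\kappa)$ is that of the diagonal matrix $D(\kappa)$.

\section{Necessary condition for the existence of the measure}\label{necessary}

In this section $\kappa$ is any real number, possibly in $\mathcal R$, and $\mu$ is an orthogonality measure. Let $|\mu|$ be the sum of the total variation measures of its entries. By Lemma \ref{basic} it is rotation invariant, so its image under each coordinate $x_i$ is a multiple of Haar measure on $\TT$. Using principal branches define
\begin{gather*}
f_k(x):=\prod_{i=1}^k(1-x_i)\prod_{i=1}^N(1-x_i)^s\big(1-x_i^{-1}\big)^t,\qquad B_k(s,t):=\int f_k\,\dd\mu,\qquad0\le k\le N.
\end{gather*}

\begin{Lemma}\label{aomoto}
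Let $T$ be a tableau with first row $N,N-1,\dots,N-a+1$, and let $p(u):=\prod_{j=0}^{a-1}(1+u+j\kappa)$. The functions $B_N$ and $B_{N-a}$ are holomorphic for $\re(s+t)>-1/a$, and there
\begin{gather}
p(s)B_N(s,t)T=p(s+t)B_{N-a}(s,t)T.\label{chain}
\end{gather}
\end{Lemma}

\begin{proof}
Let $0<\sigma<1/a$. For $(s,t)$ in a bounded set with $\re(s+t)\ge-\sigma$, both $|f_N|$ and $|f_{N-a}|$ are bounded by a constant multiple of
\begin{gather*}
\prod_{i>N-a}|1-x_i|^{-\sigma}\le\frac1a\sum_{i>N-a}|1-x_i|^{-a\sigma}.
\end{gather*}
The right side is $|\mu|$-integrable. This proves the holomorphy, and it suffices to prove \eqref{chain} for $\re(s+t)>1$. Then each $f_k$ is in $C^1$. For $k\ge1$ the function $f_k$ is invariant under $(j,k)$ when $j<k$, and
\begin{gather*}
x_k\partial_kf_k=-((1+s)x_k+t)f_{k-1},\qquad\frac{f_k(x)-f_k(x(k,j))}{x_k-x_j}=-f_{k-1}(x)\quad\text{for }j>k.
\end{gather*}
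Since $x_kf_{k-1}=f_{k-1}-f_k$, we find for $v\in V_\tau$
\begin{gather*}
x_k\mathcal D_k(f_kv)=f_k(1+s+\kappa\omega_k)v-f_{k-1}(1+s+t+\kappa\omega_k)v.
\end{gather*}
Now \eqref{stokes} gives
\begin{gather*}
B_k(1+s+\kappa\omega_k)=B_{k-1}(1+s+t+\kappa\omega_k).
\end{gather*}
Apply this to $T$ for $k=N-a+1,\dots,N$, where $\omega_kT=(N-k)T$.
\end{proof}

\begin{Theorem}\label{nec}
If an orthogonality measure $\mu$ exists then $-1/a\le\kappa\le1/b$. If $\kappa=-1/a$ then $|\mu|\{x_{N-a+1}=\dots=x_N\}>0$. If $\kappa=1/b$ then $|\mu|\{x_{N-b+1}=\dots=x_N\}>0$.
\end{Theorem}

\begin{proof}
By conjugation it suffices to consider $\kappa\le-1/a$. Then $\sigma_0:=-1-(a-1)\kappa$ is a zero of $p$, and $\sigma_0\ge-1/a$ with equality only for $\kappa=-1/a$.

For real $s$, $t$ with $s+t>-1$ the integrand $f_N$ is bounded and $B_N$ is continuous. Moreover $B_N(s,0)=I$, because the average of $\prod_i(1-ux_i)^{s+1}$ over $u\in\TT$ is $1$. So we can fix a small real $t\ne0$ with $p(\sigma_0-t)B_N(\sigma_0-t,t)T\ne0$. Put $s=\sigma_0-t+\epsilon$ in \eqref{chain}. Since $p(\sigma_0+\epsilon)=O(\epsilon)$,
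\begin{gather}
\liminf_{\epsilon\to0+}\epsilon\,\|B_{N-a}(\sigma_0-t+\epsilon,t)\|>0.\label{pole}
\end{gather}
If $\kappa<-1/a$ this contradicts the holomorphy of $B_{N-a}$ at $(\sigma_0-t,t)$.

Suppose $\kappa=-1/a$. By rotation invariance the norm in \eqref{pole} is at most $\int\psi_\epsilon\,\dd|\mu|$, where
\begin{gather*}
\psi_\epsilon(x):=\frac1{2\pi}\int_0^{2\pi}\prod_{i>N-a}\big|1-e^{\ii\theta}x_i\big|^{\epsilon-1/a}\,\dd\theta.
\end{gather*}
H\"older's inequality gives $\psi_\epsilon(x)\le\frac1{2\pi}\int_0^{2\pi}|1-e^{\ii\theta}|^{a\epsilon-1}\dd\theta\le C/\epsilon$. If $x_{N-a+1},\dots,x_N$ are not all equal, then at most $a-1$ factors are singular at any one $\theta$, and $\psi_\epsilon(x)$ stays bounded as $\epsilon\to0$. If $|\mu|\{x_{N-a+1}=\dots=x_N\}$ were zero, dominated convergence would give $\epsilon\int\psi_\epsilon\,\dd|\mu|\to0$, contrary to \eqref{pole}.
\end{proof}

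\section{The measure at the endpoints}\label{endpoints}

The integral of the majorant in Theorem \ref{gap} diverges as $\kappa\to-1/a$. We show that the normalized weight nevertheless stays bounded in $L^1$. The first step is a standard estimate near a regular singular point.

\begin{Lemma}\label{ode}
Let $\mathcal A$ be a self-adjoint operator on a finite-dimensional Hilbert space, with spectrum in $\{0\}\cup[\delta,\infty)$, where $0<\delta\le\frac12$. Suppose $tY'=(\mathcal A+\mathcal B(t))Y$ on $(0,1]$, with $\mathcal B$ continuous and $\|\mathcal B(t)\|\le Ct$. Then there is $Y_0\in\ker\mathcal A$ such that $|Y(t)-Y_0|\le(1+3Ce^C)\,t^\delta|Y(1)|$.
\end{Lemma}

\begin{proof}
From $(|Y|^2)'\ge-2C|Y|^2$ we get $|Y(t)|\le e^C|Y(1)|$. Let $\mathcal P$ be the orthogonal projection onto $\ker\mathcal A$, so that $\|u^{\mathcal A}-\mathcal P\|\le u^\delta$ for $0<u\le1$. The estimate follows on subtracting the two expressions
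\begin{gather*}
Y(t)=t^{\mathcal A}Y(1)-\int_t^1(t/s)^{\mathcal A}\mathcal B(s)Y(s)\frac{\dd s}s,\qquad
Y_0:=\mathcal PY(1)-\int_0^1\mathcal P\mathcal B(s)Y(s)\frac{\dd s}s.\qedhere
\end{gather*}
\end{proof}

\begin{Theorem}\label{end}
The distribution $\mu_{-1/a}$ is a matrix measure, and it is the weak-$*$ limit of $K\,\dd m$ as $\kappa$ decreases to $-1/a$. Its singular part is carried by the points at which every repeated coordinate value occurs exactly $a$ times. The corresponding statements hold at $\kappa=1/b$, with $b$ in place of $a$.
\end{Theorem}

\begin{proof}
By conjugation we need only treat $-1/a$. Let $\kappa$ range over $(-1/a,-1/(2a)]$; all constants will be independent of $\kappa$. We claim that every $q\in\TT^N$ has a neighborhood on which $\int\|K\|\,\dd m$ is bounded in $\kappa$. Write $i\sim j$ if $q_i=q_j$, and let $d$ and $\Omega$ be as in Lemma \ref{content}. We use induction on $d$. The case $d=0$ follows from Proposition \ref{continue}, since $-1/a\notin\mathcal R$.

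Let $d>0$. Near $q$ write $x_j=q_je^{\ii(z_j+\xi_j)}$, where $z\in\mathbb R^N$ is constant on each class and $\xi\in\mathbb R^N$ has sum zero on each class. Thus $\xi$ ranges over a space of dimension $d$. For a small $r>0$, depending only on $q$ and $\tau$, set
\begin{gather*}
U_n:=\{|z|\le r,\ |\xi|\le2^{-n}r\},\qquad U':=\{|z|\le r,\ r/2\le|\xi|\le r\}.
\end{gather*}
Every point of the compact set $U'$ has more distinct coordinates than $q$. By induction $\int_{U'}\|K\|\,\dd m\le C$.

\emph{The leading term.} Let $(z,\xi)\in U_0\cap\Treg$ and follow the path $(z,t\xi)$, $0<t\le1$. Along it $t\frac{\dd}{\dd t}\log(x_i-x_j)$ equals $1+O(t)$ if $i\sim j$ and $O(t)$ otherwise, uniformly in $(z,\xi)$. By \eqref{Ksys} the matrix $Y(t):=t^{-\kappa ad}K(z,t\xi)$ satisfies an equation as in Lemma \ref{ode}, for the Hilbert--Schmidt inner product, with
\begin{gather*}
\mathcal AX:=\kappa(\Omega X+X\Omega-adX).
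\end{gather*}
By Lemma \ref{content} the eigenvalues of $\mathcal A$ are nonnegative integer multiples of $|\kappa|$, so we may take $\delta=1/(2a)$. The kernel of $\mathcal A$ consists of the $X$ with $X=PXP$, where $P$ is the orthogonal projection onto $\ker(2\Omega-ad)$. Hence the limit
\begin{gather*}
K_0(z,\xi):=\lim_{t\to0+}t^{-\kappa ad}K(z,t\xi)=PK_0(z,\xi)P
\end{gather*}
exists, locally uniformly on $U_0\cap\Treg$. It is homogeneous of degree $\kappa ad$ in $\xi$, and
\begin{gather*}
\|(K-K_0)(z,t\xi)\|\le Ct^{\kappa ad+\delta}\|K(z,\xi)\|.
\end{gather*}
Take $t=2^{-k}$, integrate over $U'$, and sum over $k\ge n$. The Jacobian is $t^d$ and $d+\kappa ad>0$, so
\begin{gather}
\int_{U_n}\|K-K_0\|\,\dd m\le C2^{-n\delta},\qquad n\ge0.\label{remainder}
\end{gather}
If $P=0$ this proves the claim at $q$.

\emph{The form of the leading term.} Suppose $P\ne0$. By Lemma \ref{content}, $\tau_{ij}K_0=K_0=K_0\tau_{ij}$ for $i\sim j$. As $t\to0$ the pullback of $\Theta$ under $(z,\xi)\mapsto(z,t\xi)$ converges, locally uniformly on $U_0\cap\Treg$, to
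\begin{gather*}
\sum_{i<j,\ i\sim j}\tau_{ij}\,\dd\log|\xi_i-\xi_j|+\Theta_0,
\end{gather*}
where $\Theta_0$ is a smooth form in $z$ alone. Passing to the limit in \eqref{Ksys} gives
\begin{gather*}
K_0=W(\xi)M,\qquad W(\xi):=\prod_{i<j,\ i\sim j}|\xi_i-\xi_j|^{2\kappa},\qquad\dd M=\kappa(\Theta_0^*M+M\Theta_0).
\end{gather*}
So $M$ is independent of $\xi$ in each chamber cut out by the hyperplanes $\xi_i=\xi_j$, $i\sim j$. The stabilizer of $q$ in $\mathcal S_N$ fixes $z$ and permutes these chambers transitively. For $w$ in this group $K_0(z,\xi w)=\tau(w)^{-1}K_0(z,\xi)\tau(w)=K_0(z,\xi)$. Thus $M=M(z)$ is the same in all chambers. By Gronwall's inequality $\|M(z)-M(0)\|\le\frac12\|M(0)\|$ for $|z|\le r$, if $r$ was chosen small enough.

\emph{The size of the leading term.} Let $\varphi$ be smooth, $0\le\varphi\le1$, supported in $U_0$ and equal to $1$ near $q$. For each $\kappa$ the function $K_0$ is integrable on $U_0$, by Corollary \ref{integrable} and \eqref{remainder}. Since $W>0$,
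\begin{gather*}
\int\varphi\|K_0\|\,\dd m\le\frac32\|M(0)\|\int\varphi W\,\dd m\le3\,\Big\|\int\varphi K_0\,\dd m\Big\|\le3\|\mu_\kappa(\varphi)\|+3\int_{U_0}\|K-K_0\|\,\dd m.
\end{gather*}
The right side is bounded, because $\mu_\kappa(\varphi)$ is holomorphic near $[-1/a,0]$. With \eqref{remainder} this completes the induction.

By compactness of $\TT^N$ the measures $K\,\dd m$ have bounded total variation. Their moments converge to $A_\alpha(-1/a)$. Hence they converge weak-$*$ to a measure, which is $\mu_{-1/a}$. On $\Treg$ it is absolutely continuous by Proposition \ref{continue}. If some class of $q$ has size other than $1$ and $a$, then $P=0$ and $K_0=0$. The total variation of an open set is lower semicontinuous under weak-$*$ limits, so \eqref{remainder} shows that $\{|z|<r,\ \xi=0\}$ is a null set for $|\mu_{-1/a}|$. Countably many such sets cover the set of these points $q$.
\end{proof}

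\subsection{Rectangular shapes}

Suppose $\tau$ is a rectangle, so $N=ab$. Let $\Pi$ run over the partitions of the set $\{1,\dots,N\}$ into $b$ blocks of size $a$. Let $P_\Pi$ be the orthogonal projection onto the vectors of $V_\tau$ fixed by all permutations that preserve each block; by Young's rule it has rank one. Let $\nu_\Pi$ be the probability measure on the subtorus $\{x\colon x_i=z_C\text{ for }i\in C,\ C\in\Pi\}$ whose density with respect to Haar measure is $\frac1{b!}\prod_{\{C,C'\}}|z_C-z_{C'}|^2$, the product being over unordered pairs of distinct blocks.

\begin{Proposition}\label{rect}
If $\tau$ is a rectangle then
\begin{gather*}
\mu_{-1/a}=\frac{n_\tau\,(a!)^b\,b!}{N!}\sum_\Pi P_\Pi\,\nu_\Pi.
\end{gather*}
In particular this measure is positive and purely singular. Conjugation gives $\mu_{1/b}$.
\end{Proposition}

\begin{proof}
We verify condition (2) of Proposition \ref{equiv}. Rotation invariance is clear. The total mass commutes with $\tau$ and has trace $n_\tau$, so it is $I$.

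If $C'\in\Pi$ and $i\notin C'$, then the range of $\big(I+\sum_{j\in C'}\tau_{ij}\big)P_\Pi$ is fixed by the symmetric group of $C'\cup\{i\}$. It is zero, since $\tau$ has no row of length $a+1$. Hence
\begin{gather}
\sum_{j\in C'}\tau_{ij}P_\Pi=-P_\Pi=P_\Pi\sum_{j\in C'}\tau_{ij}.\label{garnir}
\end{gather}
Fix $i$ and a Laurent polynomial $f$, and let $C$ be the block of $\Pi$ containing $i$. For $j\in C\setminus\{i\}$ the difference quotient in $\mathcal D_if$ restricts to $(\partial_i-\partial_j)f$ on the subtorus. With $\kappa=-1/a$ and \eqref{garnir} we get, almost everywhere for $\nu_\Pi$,
\begin{gather*}
aP_\Pi x_i\mathcal D_if=z_C\frac{\partial}{\partial z_C}P_\Pi f+\sum_{C'\ne C}\frac{z_C}{z_C-z_{C'}}P_\Pi f+\sum_{j\notin C}\frac{x_i}{x_i-x_j}P_\Pi\tau_{ij}f(x(i,j)).
\end{gather*}
The operator $z_C\partial/\partial z_C$ multiplies the density by $\sum_{C'\ne C}\frac{z_C+z_{C'}}{z_C-z_{C'}}$. After integration by parts the first two terms therefore contribute $-J_\Pi$ to the integral, where
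\begin{gather*}
J_\Pi:=\int\sum_{C'\ne C}\frac{z_{C'}}{z_C-z_{C'}}P_\Pi f\,\dd\nu_\Pi.
\end{gather*}
Integrate the third term, sum over $\Pi$, and substitute $x\mapsto x(i,j)$, $\Pi\mapsto(i,j)\Pi$. By \eqref{garnir} the result is
\begin{gather*}
\sum_\Pi\int\sum_{j\notin C}\frac{x_j}{x_j-x_i}\tau_{ij}P_\Pi f\,\dd\nu_\Pi=\sum_\Pi J_\Pi.
\end{gather*}
The total is zero, which is \eqref{stokes}.
\end{proof}

\section{Positivity and the main theorem}\label{final}

Let $k_-$ be $h+1$ minus the number of rows of $\tau$ of length $a$. Let $k_+$ be $h+1$ minus the number of columns of length $b$. With $k$ running over integers, set
\begin{gather*}
\Sigma_\tau:=[-1/h,1/h]\cup\{-1/k\colon k_-\le k<h\}\cup\{1/k\colon k_+\le k<h\}.
\end{gather*}
We have $k_-\ge a$ and $k_+\ge b$, with equality exactly for rectangles. Etingof, Stoica and Griffeth \cite[Section~5.1 and Appendix]{ES} proved that the contravariant form is positive semidefinite if and only if $\kappa\in\Sigma_\tau$. (Their parameter is $c=-\kappa$.)

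\begin{Proposition}\label{positive}
For $-1/a\le\kappa\le1/b$ the measure $\mu_\kappa$ is positive if and only if $\kappa\in\Sigma_\tau$.
\end{Proposition}

\begin{proof}
By density of the Laurent polynomials, and since multiplication by $x_1\cdots x_N$ preserves the form, $\mu_\kappa$ is positive exactly when $\langle\cdot,\cdot\rangle$ is positive semidefinite on polynomials. Different degrees are orthogonal for both forms, so we work in the finite-dimensional space of homogeneous polynomials of one degree.

The characteristic polynomial of $\mathcal U_i$ depends polynomially on $\kappa$. So for every $\kappa$ the eigenvalues are the numbers $\alpha_i+1+\kappa c(r_\alpha(i),T)$ of Theorem \ref{jack}. They are positive on the interval $-1/(a-1)<\kappa<1/(b-1)$, which is disjoint from $\mathcal R$. There the holomorphic functional calculus, with the branch of $\Gamma^{1/2}$ on the right half-plane that is positive on the real axis, defines an invertible operator
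\begin{gather*}
G:=\prod_{i=1}^N\Gamma(1+\kappa c(i,T))^{-1/2}\prod_{i=1}^N\Gamma^{1/2}(\mathcal U_i).
\end{gather*}
The scalar factor does not depend on $T$, and $G$ is real-analytic in $\kappa$. By \eqref{twoforms} the identity $\langle f,g\rangle_c=\langle Gf,Gg\rangle$ holds for $0<|\kappa|<1/h$. By analyticity it holds on $[-1/a,1/b]$. Thus one form is positive semidefinite if and only if the other is.
\end{proof}

\begin{Theorem}\label{main}
Let $\tau$ be a partition of $N$ with $\tau_1\ge2$ and $\ell(\tau)\ge2$, and let $\kappa\in\mathbb R$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] An orthogonality measure exists if and only if $-1/\tau_1\le\kappa\le1/\ell(\tau)$. It is unique and Hermitian.
\item[$(2)$] It is absolutely continuous if and only if $-1/\tau_1<\kappa<1/\ell(\tau)$. Its density is then $K=\Psi^*D\Psi$, with $D$ given by \eqref{formula} and $\Psi$ by \eqref{Psirec}, and $K=L^*H(\kappa)L$ on $\mathcal C_0$. At the finitely many points of $\mathcal E$ in this interval $\Psi^*D\Psi$ is understood as a limit in $\kappa$.
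\item[$(3)$] It is positive if and only if $\kappa\in\Sigma_\tau$.
\item[$(4)$] For $-1/\tau_1\le\kappa\le1/\ell(\tau)$ the matrix $H(\kappa)$ is positive-definite if and only if $|\kappa|<1/h_\tau$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Existence and uniqueness follow from Proposition \ref{equiv}, Corollary \ref{integrable} and Theorem \ref{end}. Theorem \ref{nec} excludes all other $\kappa$ and shows that there is a singular part at both endpoints. The density is given by Corollary \ref{integrable} and Theorem \ref{explicit}. Part (3) is Proposition \ref{positive}.

For (4), the set of $\kappa\in[-1/a,1/b]$ with $H(\kappa)>0$ is relatively open, and it contains $(-1/h,1/h)$ by Theorem \ref{dunkl}. By (2) and (3) its intersection with $(-1/a,1/b)$ lies in $\Sigma_\tau$, hence in the interior $(-1/h,1/h)$ of $\Sigma_\tau$. Since $h>\max(a,b)$, openness also excludes the two endpoints.
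\end{proof}

As an example take $\tau=(2,1)$, so that $a=b=2$, $h=3$ and $\chi=0$. The diagonal entries of $D$ are $\Delta(\kappa)$ and $\Delta(-\kappa)$, where
\begin{gather*}
\Delta(\kappa)=\frac{\Gamma(1+\kappa)^2\,\Gamma(1-\kappa)\,\Gamma(1-2\kappa)}{\Gamma(1+2\kappa)\,\Gamma(1-3\kappa)},\qquad\text{and}\qquad
\det H(\kappa)=\frac{\pi^2\kappa^2\sin3\pi\kappa}{3\sin^3\pi\kappa}.
\end{gather*}
The weight is positive-definite for $|\kappa|<\frac13$, positive semidefinite of rank one for $|\kappa|=\frac13$, and integrable but indefinite for $\frac13<|\kappa|<\frac12$. At $|\kappa|=\frac12$ the measure has both an absolutely continuous and a singular part, and for $|\kappa|>\frac12$ there is no measure. Both entries of $D$ are positive again for $1<\kappa<\frac43$. So the restriction on $\kappa$ in part (4) is needed, and the positivity clause of the conjecture in \cite{D17} has to be read within the interval of integrability.

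\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{A} Aomoto K., Jacobi polynomials associated with Selberg integrals, \textit{SIAM J. Math. Anal.} \textbf{18} (1987), 545--549.

\bibitem{BO} Beerends R.J., Opdam E.M., Certain hypergeometric series related to the root system $BC$, \textit{Trans. Amer. Math. Soc.} \textbf{339} (1993), 581--609.

\bibitem{C} Cherednik I., A unification of Knizhnik--Zamolodchikov and Dunkl operators via affine Hecke algebras, \textit{Invent. Math.} \textbf{106} (1991), 411--431.

\bibitem{vD} van Diejen J.F., Asymptotics of multivariate orthogonal polynomials with hyperoctahedral symmetry, arXiv:math/0412532.

\bibitem{D16} Dunkl C.F., Orthogonality measure on the torus for vector-valued Jack polynomials, \textit{SIGMA} \textbf{12} (2016), 033, 27~pages, arXiv:1511.06721.

\bibitem{D17} Dunkl C.F., A linear system of differential equations related to vector-valued Jack polynomials on the torus, \textit{SIGMA} \textbf{13} (2017), 040, 41~pages, arXiv:1612.01486.

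\bibitem{D17b} Dunkl C.F., Vector-valued Jack polynomials and wavefunctions on the torus, arXiv:1702.02109.

\bibitem{DL} Dunkl C.F., Luque J.-G., Vector-valued Jack polynomials from scratch, \textit{SIGMA} \textbf{7} (2011), 026, 48~pages.

\bibitem{ES} Etingof P., Stoica E., Unitary representations of rational Cherednik algebras (with an appendix by S.~Griffeth), \textit{Represent. Theory} \textbf{13} (2009), 349--370, arXiv:0901.4595.

\bibitem{GLXZ} Gessel I.M., Lv L., Xin G., Zhou Y., A unified elementary approach to the Dyson, Morris, Aomoto, and Forrester constant term identities, arXiv:math/0701066.

\bibitem{G} Griffeth S., Orthogonal functions generalizing Jack polynomials, \textit{Trans. Amer. Math. Soc.} \textbf{362} (2010), 6131--6157.

\bibitem{HL} Helson H., Lowdenslager D., Prediction theory and Fourier series in several variables, \textit{Acta Math.} \textbf{99} (1958), 165--202.

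\bibitem{H} Hepp K., Proof of the Bogoliubov--Parasiuk theorem on renormalization, \textit{Comm. Math. Phys.} \textbf{2} (1966), 301--326.

\bibitem{JK} James G., Kerber A., The representation theory of the symmetric group, Addison-Wesley, Reading, Mass., 1981.

\bibitem{O} Opdam E.M., Harmonic analysis for certain representations of graded Hecke algebras, \textit{Acta Math.} \textbf{175} (1995), 75--121.

\bibitem{R} Ruijsenaars S.N.M., Factorized weight functions vs.\ factorized scattering, \textit{Comm. Math. Phys.} \textbf{228} (2002), 467--494.

\bibitem{SA} Shelley-Abrahamson S., The Dunkl weight function for rational Cherednik algebras, arXiv:1803.00440.

\bibitem{V} Venkateswaran V., Signatures of representations of Hecke algebras and rational Cherednik algebras, arXiv:1409.6663.

\end{thebibliography}

\end{document}
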